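\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
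\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hiw}{\mathrm{H}_{\mathrm{Iw}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Ranks of elliptic curves in division towers]
{Lubin-Tate Iwasawa theory and bounded average rank in division towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve without complex multiplication, $p \geq 5$ a prime of good supersingular reduction and $K$ any number field. We prove unconditionally that the irreducible representations of $\Gal(K(E[p^n])/K)$ whose central character has nearly maximal conductor occur in the Mordell-Weil group with bounded average multiplicity. They contribute $O(p^{3n})$ to the rank, which is the bound predicted by Harris' conjecture at ordinary primes. The proof combines the Iwasawa theory of the Lubin-Tate tower of height two with a transcendence theorem of Waldschmidt.
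\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $E/\QQ$ be an elliptic curve without complex multiplication, and let $p \geq 5$ be a prime of good supersingular reduction. Locally at $p$, the $p$-power torsion of $E$ generates a Lubin-Tate tower. The purpose of this article is to use the Iwasawa theory of that tower to bound the rank of $E$ over its division fields.

Fix a number field $K$ and let $K_n=K(E[p^n])$. The degree of $K_n$ is of order $p^{4n}$. If $\pi$ is an irreducible representation of $\Gal(K_n/K)$, write $m(\pi)$ for its multiplicity in $E(K_n) \otimes \Qbar$; this is the rank of the Artin twist of $E$ by $\pi$. Descent gives
\[ m(\pi) = O(\dim \pi) \qquad\text{and}\qquad \rk E(K_n) = O(p^{4n}), \]
and a typical $\pi$ has dimension about $p^n$.

At an ordinary prime, Harris \cite{Har} conjectured that the Selmer group over $K_\infty$ is cotorsion, which would give $\rk E(K_n)=O(p^{3n})$. At a supersingular prime that Selmer group has positive corank \cite{CH}. Signed Selmer groups have been proposed as a substitute, and they lead to conjectures and to conditional bounds in some $p$-adic Lie extensions \cite{LZ,HL}. The theorems of Kato and Rohrlich \cite{Kato,Roh} treat abelian twists over $\QQ$, but no Euler system is known for a typical $\pi$.

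Let $c \geq 1$. For large $n$ the homothety $1+p^{n-c}$ belongs to $\Gal(K_n/K)$. Its fixed field $K_{n,c}$ has index $p^c$ in $K_n$. Our main result gives Harris' exponent for the points that do not come from this subfield.

\begin{theoA}
For every number field $K$ and every $c \geq 1$, we have
\[ \rk E(K_n) - \rk E(K_{n,c}) = O(p^{3n}). \]
\end{theoA}

Give each $\pi$ its Plancherel mass $\mu(\pi) = (\dim \pi)^2/[K_n:K]$. The representations that are nontrivial on $1+p^{n-c}$ have total mass $1-p^{-c}$. Theorem A has the following consequence for them.

\begin{theoB}
The sum of $\mu(\pi) m(\pi)$, over the $\pi$ that are nontrivial on $1+p^{n-c}$, is bounded independently of $n$. In particular, for every $\epsilon>0$ there is a constant $C$ such that, for all $n$, we have $m(\pi) \leq C$ outside a set of mass at most $\epsilon$.
\end{theoB}

No assumption is made on $K$, on $\mu$-invariants or on Tate-Shafarevich groups. The constants are ineffective and depend on $c$. For the whole of $E(K_n)$ we therefore obtain only that the rank is $o(p^{4n})$, and not the full bound $O(p^{3n})$. We prove nothing about Tate-Shafarevich groups.

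Here is how the proof goes. Let $V=V_pE$ and let $F$ be the unramified quadratic extension of $\Qp$. Berger and Fourquaux \cite{BF} interpolate the Bloch-Kato maps of $V$ along the $F$-analytic characters of the Lubin-Tate tower (see \cite{SV,SS} for related developments). They ask about twists by other characters, and about the link with Iwasawa algebras. We need both. On a region near the boundary of the space of all characters, we construct a bounded analytic involution $J$ of the local cohomology. The Bloch-Kato subspace at a character of order $p^n$ is its $(-1)^n$-eigenspace (theorem \ref{sign}). This is modelled on the plus and minus conditions of Kobayashi \cite{Kob} and of Rubin, for which see \cite{BKO,BKNO}. In contrast with those, the eigenspaces of $J$ for a wildly ramified Artin twist of $V$ are not defined over the cyclotomic Iwasawa algebra (theorem \ref{irr}). They have singularities, on a circle that determines the conductor of the twist.

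The operator $J$ defines signed Selmer groups. We do not show that they are torsion. We show instead that their classes satisfy linear relations at $p$ (theorem \ref{relation}). Otherwise global duality would express one local condition in terms of conditions of larger conductor, which are regular where the first one is singular. The relations hold up to an error that is bounded on average (proposition \ref{errors}). On the other hand, Waldschmidt's theorem says that many independent algebraic points cannot all satisfy such relations (proposition \ref{logs}). This bounds $m(\pi)$.

\section{Signs in the Lubin-Tate tower}

This chapter is local. It contains the construction of $J$ and the study of its field of definition.

\subsection{Notation}
\label{nota}

Fix $\Qbar \subset \Qpbar$, let $q=p^2$, and take $\delta \in \OO_F^\times$ of trace zero. Since $a_p=0$, the formal group of $E$ over $\OO_F$ is a Lubin-Tate group for the uniformizer $-p$. Hence $\TT=T_pE$ is free of rank one over $\OO_F$, the group $G_F$ acts by the Lubin-Tate character $\chi_\LT$, whose norm is the cyclotomic character, and the other elements of $G_{\Qp}$ act antilinearly.

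Fix $c$. It is enough to prove theorem A after enlarging $K$. Let $L$ be the completion of $K$ in $\Qpbar$. By Serre's open image theorem \cite{Ser}, we may assume that $K/\QQ$ is Galois and that, for some $j>2c$,
\[ \Gal(K_\infty/K) = 1+p^j \mathrm{M}_2(\Zp), \qquad \Gal(L(E[p^\infty])/L) = 1+p^j\OO_F, \]
the second extension being totally ramified. These groups are $G \times \Gamma$ and $H \times \Gamma$, where $G$ is the subgroup of determinant one, $\Gamma$ is generated by the scalar $\gamma=\exp(p^j)$, and $H$ by $h=\exp(p^j\delta)$. The group $G$ is uniform, with Lie lattice $\fg=p^j\mathfrak{sl}_2(\Zp)$.

Let $\cG = \Gal(K_\infty/\QQ)/\Gamma$, in which $G$ is open and normal, and let $\cH$ be the normalizer of $H$ in $\cG$. It contains the image of $G_{\Qp}$, and $\cH \cap G=H$. Representations of subgroups of $\cG$ have finite image and coefficients in $\Qpbar$, unless stated otherwise. A representation of a group between $H$ and $\cH$ has \emph{level} $a$ if all characters of $H$ that occur in it have order $p^a$. Every irreducible one has a level.

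For a character $\chi$ of $H \times \Gamma$, let $S=\chi(h)-1$, $T=\chi(\gamma)-1$ and $v(\chi)=\min(v_p(S),v_p(T))$. For a small rational $v_0>0$, to be fixed in proposition \ref{acyc}, let
\[ \cU = \{ \chi \ : \ v_p(S+\delta T)=v_p(S-\delta T) < v_0 \}. \]
This rigid space over $F$ is the product of an annulus and a circle, and it is connected. It is an analogue of the region used in characteristic $p$ in \cite{BHHMS}. It contains all characters of large finite order, because for them $S/T$ or $T/S$ reduces to an element of $\FF_p$. We write $\langle\,,\rangle$ for Tate's pairing.

\begin{lemm}
\label{dualbas}
There exist $\Delta \in \Zp\dcroc{\Gamma}$, vanishing at no character of finite order, and finitely many $z_i,z_i' \in \HH^1(L,\TT \otimes \Zp\dcroc{H \times \Gamma})$, such that if $\Delta(\chi) \neq 0$ and $z \in \HH^1(L,V(\chi))$, then
\[ \Delta(\chi) \, z = \textstyle\sum_i \langle z, z_i'(\chi^{-1}) \rangle \, z_i(\chi). \]
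\end{lemm}

\begin{proof}
The Iwasawa cohomology complex is perfect and commutes with base change \cite[1.6.5]{FK}. The groups $\HH^0$ and $\HH^2$ of $V(\chi)$ vanish unless $\chi(\gamma)=u^{\pm 1}$, where $u=\exp(p^j)$. After inverting $p(\gamma-u)(\gamma-u^{-1})$, the complex is therefore a projective module in degree one, on which Tate's pairing is perfect. Take dual generating families and clear denominators.
\end{proof}

\subsection{Cohomology of thin annuli}

We use the following facts from \cite{FF}. Let $v^\flat$ be the valuation of $\Cp^\flat$ and let $X=\varepsilon-1$, so that $v^\flat(X)=p/(p-1)$. For $r>0$ let $v_r(\sum p^k[x_k]) = \inf (k+r v^\flat(x_k))$. If $I \subset {]0,\infty[}$ is a compact interval with rational endpoints, let $B_I$ be the completion of $W(\OO_{\Cp^\flat})[1/p,1/[X]]$ for $\min_{r \in I} v_r$. Frobenius is an isometry $B_{pI} \to B_I$, and $\theta\phi^{-n}$ is defined on $B_I$ when $p^{-n} \in I$. For $r \leq r'<pr$, the cohomology of the structure sheaf of the Fargues-Fontaine curve gives an exact sequence
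\begin{equation}
\label{ff}
0 \to \Qp \to B_{[r,pr']} \xrightarrow{1-\phi} B_{[r,r']} \to 0.
\end{equation}

Let $L_0$ be the maximal tamely ramified subextension of $L/\Qp$; it contains $F(E[p])$. Let $\mathsf{H}$ be the absolute Galois group of $L_0(\mu_{p^\infty})$, and let $\gamma_0$ be the generator $\exp(2p)$ of $G_{L_0}/\mathsf{H}=1+p\Zp$. The ring $B_I^{\mathsf{H}}$ is the analogue of $B_I$ for the field $\widetilde{\mathbf{E}}=(\Cp^\flat)^{\mathsf{H}}$. This field is the completed perfection of the field of norms $\mathbf{E}=k_0\dpar{\varpi}$, where $\varpi^e \in k_0^\times X$ and $p \nmid e$.

\begin{lemm}
\label{traces}
There are $\FF_q$-linear operators $R$ and $Q$ on $\widetilde{\mathbf{E}}$, commuting with $\gamma_0$, such that $R+(\gamma_0-1)Q=1$. The operators $R$, $Q$ and $(\gamma_0-1)R$ raise valuations by at least $-v^\flat(X)$, $-2v^\flat(X)$ and $3v^\flat(X)$ respectively.
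\end{lemm}

\begin{proof}
Write $x \in \widetilde{\mathbf{E}}$ as $\sum \varepsilon^i a_i$, with $i \in \ZZ[1/p] \cap [0,1[$ and $a_i \in \mathbf{E}$, and let $v'(x)=\min v^\flat(a_i)$. The $X^{l/p^m}$ with $0 \leq l<p^m$ are an orthogonal basis of $\mathbf{E}^{1/p^m}$ over $\mathbf{E}$, so $v^\flat-v^\flat(X) \leq v' \leq v^\flat$. Let $R(x)=a_0$. On $\mathbf{E}$, the operator $\gamma_0-1$ raises valuations by at least $(p-1)v^\flat(X)$. This gives the two estimates involving $R$.

If $i$ has denominator $p^m>1$ and $g=\gamma_0^{p^{m-1}}$, then $(g-1)(\varepsilon^i a)=\varepsilon^i((\varepsilon^u-1)a+\varepsilon^u(g-1)a)$ with $u \in \Zp^\times$. So $g-1$ is invertible on $\varepsilon^i\mathbf{E}$, and its inverse lowers $v'$ by $v^\flat(X)$. Since $\gamma_0-1$ divides $g-1$, it is invertible on $\ker R$ with the same bound. Take $Q=(\gamma_0-1)^{-1}(1-R)$.
\end{proof}

Say that $I$ is \emph{adapted} to $\chi$ if $|r v^\flat(X)/v(\chi)-2/5| \leq 10^{-3}$ for all $r \in I$.

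\begin{prop}
\label{acyc}
If $v_0$ is small enough, the following holds. Let $\operatorname{Sp} A$ be a reduced affinoid over $\cU$, with character $\chi$, and let $I$ be adapted to all its points. Then $\HH^i(L,B_I \widehat{\otimes}_{\Qp} A \otimes_{\Qp} V(\chi))=0$ for $i=0,1$. If $A$ is a field, every $1$-cocycle of valuation $\geq 0$ is the coboundary of an element of valuation $\geq -C$, with $C$ independent of $\chi$ and $I$.
\end{prop}

\begin{proof}
Replace $A$ by the finite free $A$-algebra over which $\chi$ extends to $1+p\OO_F$, and let $S,T$ now denote the coordinates at $\exp(p\delta)$ and $\exp(p)$. The valuations of $S \pm \delta T$ are divided by $p^{j-1}$, and Frobenius allows us to divide $I$ by $p^{j-1}$. By Shapiro's lemma we may replace $(L,\TT)$ by $(L_0,U)$, where $U=\ind_L^{L_0}\TT$. The group $G_{L_0}$ acts on $U$ through a pro-$p$ group.

Let $\lambda=\frac25 v(\chi)$ at one point of $\operatorname{Sp} A$. In this proof, $O(\kappa)$ denotes an element or operator of valuation at least $(\kappa-\frac1{10})\lambda$; the margin absorbs the variation of $r$ and $v(\chi)$. Thus $[X]^{\pm1}=O(\pm1)$ and $S,T=O(5/2)$. Teichm\"uller lifts are additive up to a relative error of valuation $1$. This is negligible, since $\lambda<v_0$ is as small as we wish.

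\emph{Step 1: a change of basis.} Take a basis $(e_k)$ of $U$ in which the action is upper unipotent modulo $p$. Since $gX/X \in 1+X^{p-1}\FF_p\dcroc{X}$ for $g \in G_{L_0}$, the matrix of $g$ in the basis $([X]^{4k}e_k)$ is $1+O(4)$.

Write $\chi_\LT(g)=\exp(pw)$, with $w=\alpha+\beta\delta$ and $\alpha,\beta \in \Zp$. Then $\chi(g)=1+\alpha T+\beta S+O(5)$. Choose the coordinate on the formal group whose logarithm is $\sum (-p)^{-i}Z^{q^i}$. The derivative of this series is $1$ modulo $p$. By differentiating, we get $Z \oplus Z' \equiv Z+Z' \bmod (p,Z'^p)$ and $[w](Z) \equiv wZ \bmod (p,Z^p)$. Also $[-p](Z) \equiv Z^q \bmod p$. A generator of $\TT$ therefore gives $\omega \in \Cp^\flat$, of valuation $q/(q-1)$, with $g\omega \equiv \omega-w\omega^q \bmod \omega^{pq}$. The element $\xi=-\omega^{(1-q)/q}$ satisfies
\[ v^\flat(\xi)=-1, \qquad v^\flat(g\xi-\xi-w) \geq p-1. \]
View $\delta$ in $B_I$, and let $u=1-\delta^{-1}S[\xi] = 1+O(3/2)$. Then $g(u)/u=1-\delta^{-1}Sw+O(4)$, so
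\[ \chi(g)\,g(u)/u = (1+y)^\alpha+O(4), \qquad\text{where } y=T-\delta^{-1}S \in F \otimes_{\Qp} A. \]
By the definition of $\cU$, the element $y$ is invertible and $y^{\pm1}=O(\pm5/2)$. In the basis $(u[X]^{4k}e_k)$, the matrix of $g$ is $(1+y)^\alpha+O(4)$.

\emph{Step 2: descent.} Finite extensions of $\widetilde{\mathbf{E}}$ contain elements of trace one and of valuation arbitrarily close to $0$. Their Teichm\"uller lifts, divided by their traces, show that $B_I \widehat\otimes A$ satisfies the first Tate-Sen condition with an arbitrarily small constant. Note that $\alpha=0$ on $\mathsf{H}$. By \cite[\S 3.2]{BC}, a change of basis of the form $1+O(4)$ makes our basis invariant under $\mathsf{H}$. The same condition shows that $1$-cocycles on $\mathsf{H}$ are coboundaries, with bounded loss of valuation. By inflation and restriction, it remains to invert, with a bounded inverse, an operator $(1+y)\gamma_0-1+O(4)$ on a sum of copies of $B_I^{\mathsf{H}} \widehat\otimes A$.

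\emph{Step 3: inversion.} The $[b\varpi^m]$, with $b$ in a basis of $k_0/\FF_q$ and $m \in \ZZ[1/p]$, form an orthogonal $F$-basis of $B_I^{\mathsf{H}}$. Lift $R$ and $Q$ by setting $R[x]=[Rx]$ and $Q[x]=[Qx]$ on this basis. Lemma \ref{traces} remains true up to negligible errors. Let $y'=y/(1+y)$. The product of $\gamma_0-1+y'$ and $y'^{-1}R+Q$, in either order, is then
\[ 1+y'^{-1}(\gamma_0-1)R+y'Q = 1+O(1/2). \]
Hence $(1+y)\gamma_0-1$ has an inverse, which is $O(-7/2)$. Adding a term $O(4)$ does not change this. All losses of valuation in the three steps are bounded.
\end{proof}

\subsection{The sign operator}

Let $J_0=\delta \otimes \delta^{-1}$, acting on $B_I \otimes_{\Qp} V$. This involution commutes with $G_{\Qp}$ and anticommutes with $\phi$. If $\chi \in \cU$ and $[r,r]$ is adapted to $\chi$, then \eqref{ff} and proposition \ref{acyc} give
\[ \HH^1(L,V(\chi)) \simeq \HH^1(L,B_{[r,pr]} \otimes V(\chi)). \]
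Let $J$ be the involution of the left side induced by $J_0$. Two choices $r<r'$ give the same $J$, as one sees by using $B_{[r,pr']}$. The involutions $J$ commute with the action of $\Gal(L/\Qp)$.

\begin{theo}
\label{sign}
\begin{enumerate}
\item The functions $\chi \mapsto \langle Jz_i(\chi),z_k'(\chi^{-1}) \rangle$ are analytic and bounded on $\cU$.
\item If $\chi \in \cU$ has order $p^n$, then $\HH^1_f(L,V(\chi))$ is the $(-1)^n$-eigenspace of $J$.
\end{enumerate}
\end{theo}

\begin{proof}
The definition of $J$ makes sense over the affinoids of proposition \ref{acyc}, which cover $\cU$ admissibly. This gives analyticity. If $z$ is a cocycle, write $(1-\phi)J_0z=2J_0z$ as a coboundary $dm$ over $B_{[r,r]}$, and lift $m$ to $\widetilde m$ through $1-\phi$. Then $J_0z-d\widetilde m$ represents $Jz$. We can always take $r$ in a fixed finite union of cosets of $p^{\ZZ}$. By Frobenius and the open mapping theorem, the loss of valuation in the lifting is then bounded. This proves (1).

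In (2), the only power of $p$ in $I=[r,pr]$ is $p^{-n}$. The space $\HH^1_f$ is the image of the Bloch-Kato exponential. As $V(\chi)$ is $F$-analytic, lemmas 3.2.1 and 3.2.2 of \cite{BF} show that its classes become trivial in $(\mathbf{B}_{\max}^+[1/t_\LT])^{\phi^2=1} \otimes_F V(\chi)$, where $t_\LT$ is the Lubin-Tate period. So the component of such a class in the part $J_0=1$ of $B_I \otimes V(\chi)$ is trivial if $t_\LT$ is a unit of $B_I$. Applying $\phi$, its component in the part $J_0=-1$ is trivial if $\phi(t_\LT)$ is a unit. The zeros of $t_\LT$ are the $\ker \theta\phi^{-m}$ with $m$ even. Thus $t_\LT$ is a unit for $n$ odd, and $\phi(t_\LT)$ is one for $n$ even. Hence $J=(-1)^n$ on $\HH^1_f$.

The dimension of $\HH^1_f$ is half that of $\HH^1$. The trace $\Delta^{-1}\sum \langle Jz_i,z_i' \rangle$ of $J$ is constant, since $\cU$ is connected. Both parities of $n$ occur, so this trace is zero, and the inclusion is an equality.
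\end{proof}

\subsection{Cyclotomic twists}
\label{cyc}

Let $\Gamma_0$ be the Galois group of the cyclotomic $\Zp$-extension of $\QQ$. It contains $\Gamma$ as an open subgroup, and its characters $\eta$ form an open disk. From now on $\Hiw^1$ refers to this extension. Let $\OO$ be the $p$-adic completion of $\OO_F\dcroc{\Gamma_0}_{(p)}$, and let
\[ \cQ = \operatorname{Frac}(\OO_F\dcroc{\Gamma_0}) \otimes_F \Qpbar \quad\subset\quad \cE = \OO \otimes_{\OO_F} \Qpbar. \]
These are fields. An analytic function that is defined and bounded near the boundary of the disk, with coefficients in a finite extension of $\Qp$, is an element of $\cE$. If it is not zero, it has no zeros close to the boundary.

Let $\pi$ be a representation of $\cH$. Let $\Omega(\pi)$ be the set of $\eta$ such that all characters of $H \times \Gamma$ in $\pi(\eta)$ lie in $\cU$. It is obtained from the disk, or from the annulus $v_p(T)<v_0$, by removing finitely many open disks. It is connected and contains every $\eta$ of large finite order. By restriction to $L$ we get an involution $J$ of $\HH^1(\Qp,V \otimes \pi(\eta))$ for $\eta \in \Omega(\pi)$. By lemma \ref{dualbas} and theorem \ref{sign}, its matrix in a basis of $\Hiw^1 \otimes \cQ$ has entries that are $\cQ$-linear combinations of bounded analytic functions on $\Omega(\pi)$. So $J$ acts, functorially in $\pi$, on
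\[ \cM(\pi) = \Hiw^1(\Qp,V \otimes \pi) \otimes \cE. \]
Let $\cM^\pm(\pi)$ be its eigenspaces. Let $\cF_a \subset \cE$ be the field generated over $\cQ$ by the entries of $J$ for all $\pi$ of level $a$, and let $\cF_{>a}$ be the compositum of the $\cF_b$ with $b>a$. Fix $a_0 \geq 1$ such that $v_p(\zeta_{p^{a_0}}-1)<v_0$.

\begin{prop}
\label{fields}
\begin{enumerate}
\item The space $\cM^\pm(\pi)$ has dimension $\dim\pi$, and its orthogonal complement for the Iwasawa pairing is $\cM^\pm(\pi^*)$.
\item If $a \geq a_0$, then $\cF_a \cap \cF_{>a}=\cQ$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), specialize at the infinitely many $\eta$ for which the eigenspace is $\HH^1_f$.

If $\pi$ has level $b \geq a_0$, the complement of $\Omega(\pi)$ lies on the circle $v_p(T)=v_p(\zeta_{p^b}-1)$. An element of $\cF_a \cap \cF_{>a}$ thus has two meromorphic continuations. Their domains cover the disk admissibly and have connected intersection. The element is therefore meromorphic on the whole disk. Near the boundary it is a quotient of bounded functions, so it has finitely many poles and belongs to $\cQ$.
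\end{proof}

\subsection{Irrationality of the signed conditions}

The next theorem is a variant, for the layers of one parity, of the vanishing of universal norms \cite{Ber05}. The end of its proof follows an idea of Wach \cite{Wach}.

\begin{theo}
\label{irr}
If $\pi \neq 0$ has level $a \geq 1$, then neither $\cM^+(\pi)$ nor $\cM^-(\pi)$ is defined over $\cQ$.
\end{theo}

\begin{proof}
Suppose that one of them is. We work over a large finite extension $k$ of $\Qp$. Let $U=V \otimes \pi$ and $d=\dim\pi$. There are then $i \in \ZZ/2$ and a submodule $Z \subset \Hiw^1(\Qp,U)$ of rank $d$ with the following property. For $\eta$ of large conductor $p^n$, the space $Z(\eta)$ is $\HH^1_f$ if $n \equiv i$, and a complement of $\HH^1_f$ otherwise. By proposition \ref{fields}, the same holds for $U'=V \otimes \pi^*$, with the same $i$.

Let $D$ and $D'$ be the overconvergent cyclotomic $(\phi,\Gamma)$-modules of $U$ and $U'$. In this proof $X$ is their variable, and $B^+=\OO_k\dcroc{X}[1/p]$. By \cite[II.1.3, III.3.2, IV.2.1]{CC}, a class $z$ corresponds to some $y \in D^{\psi=1}$, fixed by the torsion of $\Zp^\times$. If $z_n$ is its component over $\Qp(\mu_{p^n})$ and $n$ is large, the part of Hodge-Tate weight $0$ of $\theta\phi^{-n}(y)$ is $p^n\exp^*(z_n)$.

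The eigenspaces of $J_0$ on $\Cp \otimes V$ are its two Hodge-Tate components. So $J_0$ gives a decomposition $D=D_0 \oplus D_1$, where $\theta\phi^{-n}$ maps $D_n$ to weight $0$ and $D_{n+1}$ to weight $1$, with indices modulo $2$. The operators $\phi$ and $\psi$ exchange the summands. The same applies to $D'$, and the Weil pairing induces perfect pairings $[\,,]$ between $D_n$ and $D'_{n+1}$.

\emph{Step 1.} Let $z \in Z$ and let $n \equiv i$ be large. The components of $\exp^*(z_n)$ at characters of conductor $p^n$ vanish, so $p\exp^*(z_n)=\exp^*(z_{n-1})$. This says that $\theta\phi^{-n}$ kills $y_i-\phi(y_{i+1})$. The coordinates of this element are bounded functions with infinitely many zeros, so it is zero. Since $\psi(y_{i+1})=y_i$, the element $u=y_{i+1}$ satisfies
\[ \psi(u)=\phi(u). \]

Now let $n \equiv i+1$ be large. The elements $\theta\phi^{-n}(u)=p^n\exp^*(z_n)$ span a Galois stable submodule of $\Qp(\mu_{p^n}) \otimes \mathrm{Fil}^0 D_{\mathrm{dR}}(U)$. This submodule comes from a subspace of $\mathrm{Fil}^0 D_{\mathrm{dR}}(U)$, which has dimension $d$ because $\exp^*$ is injective on $Z(\eta)$. Hence the elements $u$ span $D_{i+1}$. We get elements $u' \in D'_{i+1}$ in the same way.

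\emph{Step 2.} Let $f=[u,\phi u']$ and $g=[\phi u,u']$. Then $\psi(f)=[\psi u,u']=g$, and likewise $\psi(g)=f$. Modulo $p$, the operator $\psi$ strictly lowers the order of a pole of order at least $2$. So a series fixed by $\psi^2$ lies in $X^{-1}B^+$, and this applies to $f$ and $g$. Moreover $[\phi^2u,\phi u']=\phi(g)$.

The $u'$ and $\phi u'$ span $D'$. It follows that the $B^+$-module $N$ spanned by all the $u$ and $\phi u$ is free of rank $2d$. It is stable under $\Zp^\times$, and the matrix $P$ of $\phi$ on it has entries in $\operatorname{Frac} B^+$. The poles of $P$ form a finite set that is stable under $\Zp^\times$. They are thus of the form $\zeta-1$ with $\zeta \in \mu_{p^\infty}$.

\emph{Step 3.} Let $\tau$ be a topological generator of $\Zp^\times$. Its generalized eigenspaces in $N \otimes k\dpar{X}$ are finite dimensional and stable under $\phi$. A finite sum $N_0$ of them spans $N \otimes k\dpar{X}$. Replace $N$ by $N[1/X] \cap k\dcroc{X}N_0$, so that $P$ has no pole at $0$.

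Let $e \in N_0$ be a common eigenvector of $\tau$ and $\phi$. Its coordinates satisfy $e=\alpha^{-1}P\phi(e)$ with $\alpha \neq 0$. On a small disk, $\alpha^{-1}P\phi$ contracts the multiples of a high power of $X$, so $e$ converges near $0$. The equation then continues $e$ meromorphically to the open unit disk, with poles of bounded order at the points $\zeta-1$. So $e$ is an eigenvector of $\Zp^\times$ in $D^\dagger_{\mathrm{rig}}(U)[1/t]$.

By \cite[th.~3.6]{Ber02}, the twist of $U$ by some character of $\Gal(\Qp(\mu_{p^\infty})/\Qp)$ has a nonzero crystalline period. As $V$ is crystalline, the same is true of $\pi$. Then $\pi$ has a nonzero vector fixed by the inertia group of $\Qp(\mu_{p^\infty})$, and hence by $H$. This contradicts $a \geq 1$.
\end{proof}

\section{Modules over noncommutative Iwasawa algebras}

Two algebraic tools are needed later: an asymptotic formula for ranks of matrices, and a description of the submodules of certain induced modules. The ring $\OO\dcroc{G}$ is a noetherian domain. Its reduction modulo $p$ has a polynomial graded ring in three variables, and the same holds for every uniform open subgroup of $G$.

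\subsection{Asymptotic ranks}

The first lemma is an abstract form of Harris' formula \cite{Har}.

\begin{lemm}
\label{ore}
Let $\mathcal{R}$ be a noetherian domain, and let $\cV_n$ be finite dimensional representations of $\mathcal{R}$. Assume that every nonzero element of $\mathcal{R}$ has a kernel of dimension $O(p^{2n})$ on $\cV_n$. Let $\Psi$ be a matrix over $\mathcal{R}$, of rank $s$ over the skew field of fractions. Then $\Psi$ has rank $s\dim\cV_n+O(p^{2n})$ on $\cV_n$, and the image of $(\ker\Psi) \otimes \cV_n$ has codimension $O(p^{2n})$ in its kernel.
\end{lemm}

\begin{proof}
If a square matrix $P$ over $\mathcal{R}$ is invertible over the skew field, then $P'P$ is a nonzero scalar for some $P'$ over $\mathcal{R}$. So $P$ has a kernel of dimension $O(p^{2n})$. By clearing denominators, we find three such matrices with $P_1\Psi P_2=\left(\begin{smallmatrix} P_3&0\\0&0 \end{smallmatrix}\right)$. This gives the first claim. For the second, apply the first to a matrix whose columns generate $\ker\Psi$.
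\end{proof}

The hypothesis is checked with the following remark. If $\overline f \neq 0$ is a polynomial in $y_1,y_2,y_3$ over a field, the quotient by $\overline f$ and by a monic polynomial of degree $p^n$ in each $y_l$ has dimension at most $p^{2n}\deg\overline f$. One sees this by counting the monomials that are not divisible by the leading ones. In particular, lemma \ref{ore} applies to $\OO\dcroc{G}$ and $\cV_n=\cE[G/G^{p^n}]$: divide by a power of $p$, reduce modulo $p$ and pass to the graded ring.

Call a matrix $\Psi$ \emph{admissible} if its entries are finite formal sums of products $a \cdot \lambda$. Here $\lambda \in \Zp\dcroc{G \times \Gamma}$, and $a$ is an analytic function bounded by $1$ on the copy of $\cU$ attached to some $\cG$-conjugate $H' \times \Gamma$ of $H \times \Gamma$. If $\varrho$ is a representation of $G$ and $\eta \in \Omega(\ind_G^{\cG}\varrho)$, we get an operator $\Psi(\varrho,\eta)$, by letting $a$ act as $a(\chi)$ on the $\chi$-eigenspace of $H' \times \Gamma$ in $\varrho(\eta)$.

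On the region $|S|<|T|$ we can write $a=\sum a_m(T)S^m$, where $T^ma_m$ is bounded by $1$, so that $a_m \in \OO$. An admissible matrix thus defines a matrix over $\OO\dcroc{G}$. Its value at $\varrho$ is the germ of $\eta \mapsto \Psi(\varrho,\eta)$ at the boundary.

\begin{prop}
\label{micro}
Let $\Psi$ be admissible and let $\varrho_n$ be the regular representation of $G/G^{p^n}$. Suppose that $\eta|_\Gamma$ has order $p^{n-i}$, with $0 \leq i<c$. If $\nu$ is close enough to $1$, then
\[ \rk \Psi(\varrho_n,\eta\nu) = \rk \Psi(\varrho_n,\eta)+O(p^{2n}), \]
with a constant independent of $n$, $\eta$ and $\nu$.
\end{prop}

\begin{proof}
Choose $\zeta$ of order $p^n$ with $\zeta^{p^i}=\eta(\gamma)$. Let $x$ run through fixed representatives of $\operatorname{Hom}(\fg,\Zp)$ modulo $p^c$. Then $\varrho_n$ is the sum of the representations $\varrho_{n,x}$ induced from the characters $g \mapsto \zeta^{x(\log g)}$ of $G^{p^{n-c}}$. We treat one pair $(x,i)$ at a time, by constructing a ring to which lemma \ref{ore} applies.

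\emph{The ring.} Let $e=p^{-i}\log\gamma$. Let $\widetilde\fg$ be the lattice spanned by $e$ and by the $p^{-c}(\xi-x(\xi)e)$ for $\xi \in \fg$. Since $j>2c$, it is the Lie lattice of a uniform group $\widetilde G \supset G \times \Gamma$. Complete the central element $\exp(e)$ to a basis of $\widetilde G$ by $g_1,g_2,g_3$. Let $Z=\exp(e)-1$ and $y_l=(g_l-1)/Z$.

Take an integer $M>p^c/v_0$. Let $w$ be the filtration of $\OO_F\dcroc{\widetilde G}$ for which $Z$ and the $g_l-1$ have weight $1$ and $p$ has weight $M$. Its graded ring is a commutative polynomial ring on these five elements \cite[th.~4.5]{ST}. The completion $\cB$ of $\OO_F\dcroc{\widetilde G}[1/Z]$ is therefore a noetherian domain. It consists of the series
\[ f=\sum_{m \in \ZZ,\ \alpha \in \mathbf{N}^3} c_{m,\alpha}Z^my^\alpha, \qquad c_{m,\alpha} \in \OO_F, \quad Mv_p(c_{m,\alpha})+m \to \infty. \]

A conjugate $h'$ of $h$ has the form $(1+Z)^{x(\log h')}g^{p^c}$ with $g \in \widetilde G$, and $\gamma=(1+Z)^{p^i}$. We have $w(g^{p^c}-1) \geq p^c>p^i$, and the reduction of $\delta$ is not in $\FF_p$. So the two elements $Y_\pm=(h'-1) \pm \delta(\gamma-1)$ have symbols in $\FF_q^\times Z^{p^k}$, for the same $k<c$. They are units of $\cB$. Since $p^k/M<v_0$, the Laurent expansion in $Y_+$ and $Y_-$ of a function bounded by $1$ on $\cU$ converges in $\cB$. Thus $\Psi$ defines a matrix over $\cB$.

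\emph{The representations.} A character $\nu$ close to $1$ extends to a character of $\widetilde G$ that is trivial on $G$. Let $\cV$ be the quotient of the group algebra of $\widetilde G/\widetilde G^{p^n}$, over a large finite extension of $F$, by the relation $\exp(e)=\zeta$. Map $g \in \widetilde G$ to $\nu(g)g \in \cV$. As a representation of $G \times \Gamma$, the space $\cV$ is a sum of $p^{3c}$ copies of $\varrho_{n,x}(\eta\nu)$.

The element $Z$ maps to a scalar $z$ with $v_p(z)=v_p(\zeta-1)$, and each $y_l$ satisfies a monic integral equation of degree $p^n$. So the $y^\alpha$ span a lattice $\cV^\circ$. For large $n$, the elements with $w \geq m$ map into $z^m\cV^\circ$. It follows that our map extends continuously to $\cB$, that $\cV^\circ$ is a ring, and that $\cV^\circ$ is commutative modulo $z$. By continuity, $\Psi$ acts on $\cV$ as $p^{3c}$ copies of $\Psi(\varrho_{n,x},\eta\nu)$.

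Let $f \in \cB$ be nonzero. Let $\mu$ be the least valuation of a coefficient $c_{m,\alpha}$, and let $m_0$ be the least $m$ for which it is attained. When $v_p(z)$ is small, the finitely many terms with $v_p(c_{m,\alpha})=\mu$ and $m=m_0$ dominate all the others. So $p^{-\mu}z^{-m_0}f$ lies in $\cV^\circ$, and it reduces to a nonzero polynomial in the $y_l$ that does not depend on $n$, $\zeta$ or $\nu$. By the remark after lemma \ref{ore}, the cokernel of $f$ on $\cV$ has dimension $O(p^{2n})$. That lemma now gives the same main term for $\eta$ and for $\eta\nu$.
\end{proof}

\subsection{Submodules of induced modules}

Let $\cG_1$ be a group between $G$ and $\cG$, and let $\cX=\cH \backslash \cG$. The Lie algebra of the stabilizer of $x \in \cX$ is a line $\mathfrak{h}_x \subset \mathfrak{sl}_2(\Qp)$. This line determines $x$, by the definition of $\cH$.

Let $M$ be a finite dimensional $\OO[1/p]$-vector space, with a right action of $\cH$ that has finite image. It defines an equivariant vector bundle on $\cX$. The module $I(M)=M \otimes_{\OO\dcroc{\cH}} \OO\dcroc{\cG}$ is the space of bounded measures with values in this bundle. If $\cS$ is a subbundle, let $I(\cS)$ be the space of measures with values in $\cS$. Call a module $Q$ \emph{small} if $\dim Q_{G^{p^n}}[1/p]=O(p^n)$. Quotients and extensions of small modules are small.

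The following is a form of Mackey's imprimitivity theorem.

\begin{prop}
\label{control}
For every $\OO\dcroc{\cG_1}[1/p]$-submodule $N$ of $I(M)$, there is a $\cG_1$-equivariant subbundle $\cS$ such that $N \subset I(\cS)$ and $I(\cS)/N$ is small.
\end{prop}

\begin{proof}
Since $I(M)$ is noetherian, we may enlarge $N$ and assume that $I(M)/N$ has no nonzero small submodule. We first show that $N$ is then stable under restriction of measures to compact open subsets of $\cX$.

Take $x \in \cX$ and $i \geq 0$. Let $G'$ be the uniform group with Lie lattice $\fg'=(\mathfrak{h}_x \cap \fg)+p^i\fg$. For $x' \in \cX$, let $\ell(x')$ be the image of $\mathfrak{h}_{x'} \cap \fg'$ in $\fg'/p\fg'$, which is a line. The set $\cX'=\{x' : \ell(x')=\ell(x)\}$ is compact open and stable under $G'$. As $i$ varies, these sets form a basis of neighborhoods of $x$.

Write the induced lattice of $I(M)$ as $I' \oplus I''$, according to $\cX'$ and its complement. As a $G'$-module, it is a finite sum of modules induced from the stabilizers of points $x'$. Modulo $p$, the characteristic variety of such a summand is the plane $\ell(x')^\perp$. Let $N_0$ be the intersection of $N$ with the lattice, with projections $N' \subset I'$ and $N'' \subset I''$. Let
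\[ Q = N'/(N_0 \cap I') \simeq N''/(N_0 \cap I''). \]
The $p$-power torsion of $I'/N'$ and $I''/N''$ is bounded. So $Q/p$ is a subquotient both of $I'/p^k$ and of $I''/p^k$, for some $k$. Its characteristic variety lies in the intersection of $\ell(x)^\perp$ with a finite union of other planes, and has dimension at most one. Hence $Q$ is small. The image of $N'$ in $I(M)/N$ therefore generates a small submodule, and $N' \subset N$. This proves the stability.

The annihilator of $N$, in the space of continuous sections of the dual bundle, is now closed, stable under $\cG_1$, and stable under multiplication by locally constant functions. Its values form an equivariant subbundle $\cS^\perp$. By partitions of unity, it consists of all sections of $\cS^\perp$. Finally $N_0$ is finitely generated, hence closed in the pseudocompact lattice, and it is saturated. So $N$ is its own double annihilator, which is $I(\cS)$.
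\end{proof}

\section{Signed Selmer groups}

We now combine the local conditions with global duality. Throughout this chapter, $\cG_1$ is a group between $G$ and $\cG$, and $\sg : \cH \backslash \cG / \cG_1 \to \{\pm1\}$ is a function. Global cohomology is that of the maximal extension unramified outside $\infty$ and the primes that ramify in $K_\infty$.

\subsection{Definitions}

If $\rho$ is a representation of $\cG_1$, let $\widetilde\rho=\bigoplus_{g \in \cG/\cG_1} g \otimes \rho$ be its induction to $\cG$. Let $\sg$ act on $g \otimes \rho$ by $\sg(g)$; this involution commutes with $\cH$. For $\eta \in \Omega(\widetilde\rho)$ with $\Delta(\eta) \neq 0$, let
\[ N(\rho,\eta) \subset \HH^1(\QQ,V \otimes \widetilde\rho(\eta)) \qquad\text{and}\qquad N(\rho) \subset \Hiw^1(\QQ,V \otimes \widetilde\rho) \otimes \cE \]
be the spaces of classes on whose localization at $p$ we have $J=\sg$.

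Global cohomology is computed by a perfect complex, and $\HH^0$ vanishes at these $\eta$. So $N(\rho,\eta)$ is the kernel of a matrix that is analytic in $\eta$, modulo coboundaries of constant dimension. Since $\Omega(\widetilde\rho)$ is connected, the integer
\[ e(\rho,\eta) = \dim N(\rho,\eta)-\dim N(\rho) \]
is nonnegative, and is zero outside a discrete set. The same semicontinuity holds if we also require the localization to vanish in a given $\cH$-quotient of $\widetilde\rho$.

Let $\mathbf{H}$ be the first cohomology group of $\mathrm{R}\Gamma(\QQ,\TT \otimes \Zp\dcroc{\cG \times \Gamma_0}) \otimes^{\mathrm{L}} \OO\dcroc{\cG}$. It is a right $\OO\dcroc{\cG}$-module, and there are specialization maps $\mathbf{H} \otimes_{\cG_1} \rho \to \Hiw^1(\QQ,V \otimes \widetilde\rho) \otimes \cE$. Let $\cN$ be the set of $z \in \mathbf{H}$ such that $z \otimes \rho$ maps into $N(\rho)$ for all $\rho$. This is an $\OO\dcroc{\cG_1}$-submodule. Let $N^0(\rho)$ be the image of $\cN \otimes \rho$, and let
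\[ e(\rho) = \dim N(\rho)-\dim N^0(\rho). \]

\subsection{The error terms}

\begin{prop}
\label{errors}
Let $\rho$ run through the irreducible representations of $\cG_1/G^{p^n}$. If $\eta|_\Gamma$ has order $p^b$ with $n-c<b \leq n$, then, uniformly in $\eta$,
\[ \sum_\rho \dim\rho \cdot \bigl(e(\rho)+e(\rho,\eta)\bigr) = O(p^{2n}). \]
\end{prop}

\begin{proof}
Both error terms are additive in $\rho$. The sum is therefore their value at the regular representation $\ind_G^{\cG_1}\varrho_n$. By Shapiro's lemma, the corresponding signed Selmer group lies in $\HH^1(K,V \otimes \varrho_n(\eta))$. It is defined by a condition $J=\sg_v$ at each $v \mid p$, where the constructions of chapter 1 are transported to $v$ by conjugation.

By \cite[1.6.5]{FK}, a bounded complex $C$ of finite free $\Zp\dcroc{G \times \Gamma}$-modules computes $\mathrm{R}\Gamma(K,V \otimes \varrho(\eta))$ for all $\varrho$ and $\eta$. Localization at $v$, followed by cup product with $z_i'$, is represented by a linear form $\lambda_{v,i}$ on $C^1$. By lemma \ref{dualbas}, a cocycle $z$ satisfies the condition at $v$ if and only if
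\[ \textstyle\sum_i \langle (J-\sg_v)z_i,z_k' \rangle \cdot \lambda_{v,i}(z)=0 \quad\text{for all $k$.} \]
Multiply these equations by a power of $p$ and add the cocycle condition. By theorem \ref{sign}, the result is an admissible matrix $\Psi$, independent of $n$. The signed Selmer group is $\ker\Psi(\varrho_n,\eta)$ modulo coboundaries.

There are $\nu$ arbitrarily close to $1$ for which $\eta\nu$ gives the generic dimension. So proposition \ref{micro} bounds the terms $e(\rho,\eta)$. The kernel of $\Psi$ over $\OO\dcroc{G}$ maps to $\cN$, so the second claim of lemma \ref{ore} bounds the terms $e(\rho)$.
\end{proof}

\subsection{A relation at $p$}

Let $\cH_1=\cH \cap \cG_1$ and $s=\sg(1)$. If $\sigma$ is a representation of $\cH_1$, let $\widetilde\sigma$ be its induction to $\cH$. By Mackey's formula, $\ind_{\cH_1}^{\cH}\rho$ is a direct summand of $\widetilde\rho|_{\cH}$, on which $\sg=s$. An $\cH_1$-map $\rho \to \sigma$ thus gives an $\cH$-map $\widetilde\rho \to \widetilde\sigma$, and a map $N(\rho) \to \cM^s(\widetilde\sigma)$.

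\begin{defi}
An irreducible representation $\sigma$ of $\cH_1$ is \emph{deficient} if there is a proper subspace of $\cM^s(\widetilde\sigma)$ that contains the image of $N^0(\rho)$, for every $\rho$ and every $\cH_1$-map $\rho \to \sigma$.
\end{defi}

\begin{theo}
\label{relation}
If $\sigma$ is irreducible of level $a \geq a_0$, then $\sigma$ or $\sigma^*$ is deficient.
\end{theo}

\begin{proof}
Let $M=\Hiw^1(\Qp,V \otimes \Zp[\cH/H^{p^a}]) \otimes \OO$. Localization at $p$ gives a map $\cN \to I(M)$. For each $\rho$ we have $I(M) \otimes_{\cG_1} \rho=\cM(\widetilde\rho_{\leq a})$, where $\widetilde\rho_{\leq a}$ is the sum of the $\cH$-constituents of level at most $a$.

Apply proposition \ref{control} to the image of $\cN[1/p]$. Let $\cS$ be the resulting subbundle, and let $\cS_1 \subset M$ be its fiber at the base point. Under any map $\rho \to \sigma$, the image of $N^0(\rho)$ lies in the subspace $\cS_1 \otimes_{\cH_1} \sigma$ of $\cM(\widetilde\sigma)$. Suppose that neither $\sigma$ nor $\sigma^*$ is deficient. This subspace then contains $\cM^s(\widetilde\sigma)$, and likewise for $\sigma^*$.

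Let $\rho$ be the regular representation of $\cG_1/G^{p^n}$, with $n$ large. The multiplicity $\mu$ of $\sigma$ in $\rho$ is at least $p^{2n}$, and $\widetilde\sigma^\mu$ is a direct summand of $\widetilde\rho_{\leq a}$. Consider the global classes in $\Hiw^1(\QQ,V \otimes \widetilde\rho) \otimes \cE$ such that
\begin{enumerate}
\item their components of level $>a$ satisfy $J=\sg$;
\item their component of level $\leq a$ lies in $\cM(\widetilde\sigma)^\mu$.
\end{enumerate}
Let $W \subset \cM(\widetilde\sigma)^\mu$ be the space of these last components. It is defined over $\cF_{>a}$.

The image of $N^0(\rho)$ has codimension $O(p^n)$ in $I(\cS) \otimes \rho$, which contains $\cM^s(\widetilde\sigma)^\mu$. So $W$ contains a subspace of codimension $O(p^n)$ of $\cM^s(\widetilde\sigma)^\mu$. The same construction for $\sigma^*$ and $\rho^*$ gives a space $W'$ with the same property.

The spaces $W$ and $W'$ are orthogonal, by global reciprocity. Indeed, the local Iwasawa cohomology away from $p$ is torsion, and the components of level $>a$ pair to zero by proposition \ref{fields}. With $d=\dim\widetilde\sigma$, we get
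\[ \dim W \leq 2d\mu-\dim W' \leq d\mu+O(p^n). \]

By theorem \ref{irr} and proposition \ref{fields}, the space $\cM^s(\widetilde\sigma)$, which is defined over $\cF_a$, is not defined over $\cF_{>a}$. Some automorphism of an algebraic closure of $\cE$ over $\cF_{>a}$ thus moves it to a different subspace $\cM'$. This automorphism preserves $W$. So $W$ contains a subspace of codimension $O(p^n)$ of $(\cM^s(\widetilde\sigma)+\cM')^\mu$, and $\dim W \geq (d+1)\mu-O(p^n)$. The two inequalities are incompatible for large $n$.
\end{proof}

\section{Mordell-Weil groups}

It remains to show that the relations of theorem \ref{relation} leave room for only a few algebraic points.

\subsection{Logarithms of algebraic points}

We use the following case of Waldschmidt's $p$-adic algebraic subgroup theorem (\cite{Wal83}; see also \cite[th.~4.1]{Wal88}).

\begin{theo}
\label{wald}
Let $A$ be an abelian variety of dimension $g$ over $\Qbar$, and let $Y \subset A(\Qbar)$ be a finitely generated subgroup. Assume that the $p$-adic logarithms of the elements of $Y$ span a subspace of dimension $s<g$ of $\operatorname{Lie} A \otimes \Cp$. Then there is a quotient abelian variety $A' \neq 0$ of $A$ in which the image of $Y$ has rank at most $\frac{2s}{g-s}\dim A'$.
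\end{theo}

Let $\pi$ be an absolutely irreducible Artin representation of $G_{\QQ}$ over a number field $k$. Assume that $Y=(E(\Qbar) \otimes \pi)^{G_{\QQ}}$ has dimension $m \geq 1$ over $k$. Let $\beta : \pi \to k^d$ be a surjective $k$-linear map. For $\tau : k \to \Qpbar$, let $s_\tau$ be the dimension of the span of $(\log_E \otimes \tau\beta)(Y)$ in $\Qpbar^d$. The use of restriction of scalars in the next proof goes back to Roy; see \cite{RW}.

\begin{prop}
\label{logs}
The average of $d-s_\tau$ over all $\tau$ is at most $2d^2/m$.
\end{prop}

\begin{proof}
Let $D=[k:\QQ]$ and $A=E \otimes_{\ZZ} \OO_k^d$, of dimension $g=Dd$. The map $\beta$ sends $Y$ to $A(\Qbar) \otimes \QQ$. The span of its logarithms is stable under $k$, so it has dimension $s=\sum s_\tau$. We may assume that $s<g$.

As $E$ has no complex multiplication, the quotients of $A$ correspond up to isogeny to the $\QQ$-subspaces $U \subset k^d$. Let $\lambda(U)$ be the rank of the image of $Y$ in the quotient. Let $\kappa$ be the minimum of $\lambda(U)/\operatorname{codim} U$ over the proper subspaces $U$. The function $\lambda-\kappa\operatorname{codim}$ is nonnegative and submodular, so its set of zeros is stable under intersection. Its smallest zero $U_0$ is therefore a proper subspace stable under $k$.

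A nonzero element of $Y$ is an injective equivariant map $\pi^* \to E(\Qbar) \otimes k$. It is thus killed by no nonzero $k$-linear form on $\pi$. Hence $\lambda(U_0)=Dm$ and $\kappa \geq m/d$. Theorem \ref{wald} gives $m/d \leq 2g/(g-s)$, that is, $g-s \leq 2Dd^2/m$.
\end{proof}

\subsection{Proof of theorems A and B}

The group $\GL_2(\ZZ/p^n)$ has $O(p^{2n})$ irreducible representations, all of dimension $O(p^n)$ \cite{Onn}. The number of conjugacy classes changes by a bounded factor on passing to a subgroup of bounded index. So $\cG_1/G^{p^n}$ has $O(p^n)$ irreducible representations $\rho$, and
\begin{equation}
\label{count}
\sum_\rho \dim\rho = O(p^{2n}), \qquad \sum_\rho \dim\rho \cdot \dim\rho^{H^{p^{a_0}}} = O(p^{2n}).
\end{equation}
The first estimate is the Cauchy-Schwarz inequality. The second sum is the dimension of the invariants of $H^{p^{a_0}}$ in the regular representation.

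\begin{proof}[Proof of theorem A]
For an irreducible representation $\pi$ of $\Gal(K_{n+j}/\QQ)$, let $m(\pi)$ be the dimension of $(E(\Qbar) \otimes \pi)^{G_{\QQ}}$. The complex $C$ in the proof of proposition \ref{errors} gives $m(\pi)=O(\dim\pi)$. We must bound the sum of $m(\pi)\dim\pi$ over those $\pi$ on which $\Gamma$ acts by a character of order $p^b$, with $n-c<b \leq n$. We may assume that $n$ is large.

\emph{Step 1: choice of signs.} Such a $\pi$ is the twist by some $\eta$ of a representation of $\cG/G^{p^n}$. Choose a character of the abelian normal subgroup $G^{p^{n-c}}/G^{p^n}$ that occurs in it, and let $\cG_1 \supset G$ be its stabilizer. By Clifford theory, $\pi=\widetilde\rho(\eta)$, where $\rho$ is irreducible and $G^{p^{n-c}}$ acts on $\rho$ by scalars.

On $g \otimes \rho(\eta)$, the elements $h^{p^{n-c}}$ and $\gamma^{p^{n-c}}$ act by scalars, and the second scalar is not $1$. So all characters of $H \times \Gamma$ in this space have the same order $p^{m_g}$. The sign $\sg(g)=(-1)^{m_g}$ depends only on $\cH g\cG_1$. By theorem \ref{sign}, the Kummer classes of the points of $(E(\Qbar) \otimes \pi)^{G_{\QQ}}$ lie in $N(\rho,\eta)$.

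The pair $(\cG_1,\sg)$ lies in a finite set independent of $n$, so we may fix it, as well as $n-b$. Let $\mathcal{P}$ be the set of pairs $(\rho,\eta)$ that arise for this choice. It is stable under $\Gal(\Qbar/\QQ)$. Let $\overline e(\rho,\eta)$ be the average of $e(\rho)+e(\rho,\eta)$ over the conjugates of $(\rho,\eta)$.

\emph{Step 2: one representation.} We claim that
\begin{equation}
\label{main}
m(\widetilde\rho(\eta)) = O\Bigl(1+\overline e(\rho,\eta)+\dim\rho^{H^{p^{a_0}}}\Bigr).
\end{equation}
Let $t=\lfloor 4\overline e \rfloor+1$ and $d_0=[\cH:H]$. If $\sigma$ is an irreducible representation of $\cH_1$, then $\dim\widetilde\sigma \leq d_0$. If $\rho|_{\cH_1}$ has fewer than $t$ constituents of level $\geq a_0$, then $\dim\rho \leq d_0t+\dim\rho^{H^{p^{a_0}}}$, and \eqref{main} follows from the trivial bound.

Otherwise there is a surjection $\rho \to \sigma_1 \oplus \cdots \oplus \sigma_t$, with $\sigma_l$ irreducible of level $\geq a_0$. We can define it, and $\eta$, over a number field $k$. It induces a surjection $\beta : \widetilde\rho \to \bigoplus \widetilde\sigma_l$ onto a space of dimension $d \leq d_0t$. For $\tau : k \to \Qpbar$, let $t_\tau$ be the number of $l$ such that $\sigma_l^\tau$ is deficient. Complex conjugation takes a representation to its dual. By theorem \ref{relation}, the average of $t_\tau$ is therefore at least $t/2$.

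The image of $N^0(\rho^\tau)$ in $\bigoplus \cM^s(\widetilde\sigma_l^\tau)$ has dimension at most $d-t_\tau$. That of $N(\rho^\tau)$ has dimension at most $d-t_\tau+e(\rho^\tau)$. Now specialize at $\eta^\tau$. The dimension of the source grows by $e(\rho^\tau,\eta^\tau)$, and that of the kernel does not decrease. Since the logarithm of a point factors through its local Kummer class, we get
\[ s_\tau \leq d-t_\tau+e(\rho^\tau)+e(\rho^\tau,\eta^\tau). \]
The average of $d-s_\tau$ is thus at least $t/2-\overline e \geq t/4$. Proposition \ref{logs} gives $m(\widetilde\rho(\eta)) \leq 8d_0^2t$, which proves \eqref{main}.

\emph{Step 3: summation.} Multiply \eqref{main} by $\dim\widetilde\rho=[\cG:\cG_1]\dim\rho$ and sum over $\mathcal{P}$. In this sum we may replace $\overline e(\rho,\eta)$ by $e(\rho)+e(\rho,\eta)$. By \eqref{count} and proposition \ref{errors}, each $\eta$ contributes $O(p^{2n})$. There are $O(p^n)$ characters $\eta$, so the total is $O(p^{3n})$.
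\end{proof}

\begin{proof}[Proof of theorem B]
We return to the notation of the introduction. Since $\dim\pi=O(p^n)$ and $[K_n:K]$ is of order $p^{4n}$, we have $\mu(\pi)=O(p^{-3n}\dim\pi)$. The first claim is now theorem A. For the second, choose $c$ with $p^{-c}<\epsilon/2$ and apply Markov's inequality.
\end{proof}

\begin{thebibliography}{BHHMS25}

\bibitem[Ber02]{Ber02} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[Ber05]{Ber05} L.~Berger, \emph{Repr\'esentations de de Rham et normes universelles}, Bull. Soc. Math. France \textbf{133} (2005), 601--618.

\bibitem[BC08]{BC} L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008), 303--337.

\bibitem[BF17]{BF} L.~Berger and L.~Fourquaux, \emph{Iwasawa theory and $F$-analytic Lubin-Tate $(\varphi,\Gamma)$-modules}, Doc. Math. \textbf{22} (2017), 999--1030.

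\bibitem[BHHMS25]{BHHMS} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra and B.~Schraen, \emph{Multivariable $(\varphi,\mathcal{O}_K^\times)$-modules and local-global compatibility}, Math. Ann. (2025).

\bibitem[BKNO25]{BKNO} A.~Burungale, S.~Kobayashi, K.~Nakamura and K.~Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.

\bibitem[BKO21]{BKO} A.~Burungale, S.~Kobayashi and K.~Ota, \emph{Rubin's conjecture on local units in the anticyclotomic tower at inert primes}, Ann. of Math. \textbf{194} (2021), 943--966.

\bibitem[CC99]{CC} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999), 241--268.

\bibitem[CH01]{CH} J.~Coates and S.~Howson, \emph{Euler characteristics and elliptic curves II}, J. Math. Soc. Japan \textbf{53} (2001), 175--235.

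\bibitem[FF18]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[FK06]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006), 1--85.

\bibitem[Har79]{Har} M.~Harris, \emph{$p$-adic representations arising from descent on abelian varieties}, Compositio Math. \textbf{39} (1979), 177--245; correction, ibid. \textbf{121} (2000), 105--108.

\bibitem[HL19]{HL} P.-C.~Hung and M.~F.~Lim, \emph{On the growth of Mordell-Weil ranks in $p$-adic Lie extensions}, arXiv:1902.01068.

\bibitem[Kat04]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kob03]{Kob} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

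\bibitem[LZ11]{LZ} A.~Lei and S.~L.~Zerbes, \emph{Signed Selmer groups over $p$-adic Lie extensions}, arXiv:1104.2168.

\bibitem[Onn08]{Onn} U.~Onn, \emph{Representations of automorphism groups of finite $\mathfrak{o}$-modules of rank two}, Adv. Math. \textbf{219} (2008), 2058--2085.

\bibitem[Roh84]{Roh} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem[RW93]{RW} D.~Roy and M.~Waldschmidt, \emph{Autour du th\'eor\`eme du sous-groupe alg\'ebrique}, Canad. Math. Bull. \textbf{36} (1993), 358--367.

\bibitem[SS26]{SS} M.~Schneider and R.~Steingart, \emph{Universal norms of partially de Rham $B$-pairs and perfectness in Lubin-Tate Iwasawa theory}, arXiv:2610.20445.

\bibitem[ST03]{ST} P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003), 145--196.

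\bibitem[SV15]{SV} P.~Schneider and O.~Venjakob, \emph{Coates-Wiles homomorphisms and Iwasawa cohomology for Lubin-Tate extensions}, arXiv:1511.04922.

\bibitem[Ser68]{Ser} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, New York, 1968.

\bibitem[Wac96]{Wach} N.~Wach, \emph{Repr\'esentations $p$-adiques potentiellement cristallines}, Bull. Soc. Math. France \textbf{124} (1996), 375--400.

\bibitem[Wal83]{Wal83} M.~Waldschmidt, \emph{Sous-groupes analytiques de groupes alg\'ebriques}, Ann. of Math. \textbf{117} (1983), 627--657.

\bibitem[Wal88]{Wal88} M.~Waldschmidt, \emph{On the transcendence method of Gel'fond and Schneider in several variables}, in New advances in transcendence theory, Cambridge Univ. Press, 1988, 375--398.

\end{thebibliography}

\end{document}
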